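\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dR}{d_R}

\title{Linear MRD codes of prescribed length through Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11T71, 16S36, 51E20, 94B05}
\keywords{Rank-metric codes, MRD codes, scattered subspaces, Drinfeld
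modules, twisted polynomial rings}

\begin{document}

\begin{abstract}
We construct $\F_{q^m}$-linear MRD codes in $\Mat_{m\times N}(\F_q)$, with
$N$ not necessarily divisible by $m$, from a ring of endomorphisms of the
supersingular Drinfeld module $\phi_T=t+\tau^n$. Let $\delta$ be the minimum
distance and $k=\min(\delta-1,m-\delta+1)$. We prove that the necessary
condition $m\mid N(\delta-1)$ is sufficient as soon as
$N/m\geq k^2+O(k^{3/2}\log k)$, uniformly in $q$ and $m$. The previous
threshold for $N/m$ grows linearly with $m$. We also give an explicit family,
and show that the rank-BCH codes of Micheli and Papikian are direct sums of
generalized Gabidulin codes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A rank-metric code is an $\F_q$-subspace $C\subseteq\Mat_{m\times N}(\F_q)$,
and its minimum distance $\delta=\dR(C)$ is the least rank of a nonzero
element. For $N\geq m$ one has the Singleton bound
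$\dim_{\F_q}C\leq N(m-\delta+1)$. Codes attaining it, the MRD codes, exist for
all parameters \cite{Delsarte,Gabidulin}. The problem is harder if the columns
are read as elements of $\F_{q^m}$ and $C$ is required to be
$\F_{q^m}$-linear. Then $m$ divides $\dim_{\F_q}C$, that is,
\[
m\mid N(\delta-1).
\]
We call such lengths $N\geq m$ \emph{admissible}. Conjecturally, all of them
occur; see \cite[Conj.~4.2(2)]{NZ} and \cite[\S1]{GN}. For
$2\leq\delta\leq m$, put
\[
k=\min(\delta-1,\,m-\delta+1),\qquad g=\gcd(m,k).
\]
The conjecture holds when $m\mid N$, by taking direct sums of Gabidulin codes.
It also holds for $k\leq2$ \cite{BGMP,CMPZ17,CMPZ21} and for $(m,k)=(6,3)$
\cite{BGGMN}. The best general result known to us is due to Giannoni and Neri
\cite{GN}, who obtain every admissible length
\begin{equation}\label{eq:GN}
N\ \geq\ \frac mg\bigl((k-1)(m-k-1)+1\bigr).
\end{equation}
Giannoni \cite{Gia} has since given explicit constructions. For fixed
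$\delta$, the thresholds in \eqref{eq:GN} and in \cite[Thm.~1.5]{Gia} are
quadratic in $m$.

Micheli and Papikian \cite[Thm.~6.2]{MP} constructed $\F_{q^m}$-linear MRD
codes of length $nd$ from the torsion of the supersingular Drinfeld module
$\phi_T=t+\tau^n$ at a prime of degree $d$, under the hypothesis $m\mid n$.
We work with the same Drinfeld modules, but take $n=m/g$, so that the
admissible lengths are exactly the multiples $nd\geq m$. Our main result
(Theorem~\ref{thm:main}) is that, for an absolute constant $c_0$ and
\emph{for all $q$, $m$ and $\delta$, an $\F_{q^m}$-linear MRD code of distance
$\delta$ exists in every admissible length}
\[
N\ \geq\ m\,\bigl(k^2+c_0\,k^{3/2}\log k\bigr),
\]
\emph{and $N\geq mk^2$ is enough when $m\geq64k^9$.}

The first part of the proof is algebraic
(Sections~\ref{s:module}--\ref{s:codes}). The parity checks of \cite{MP} are
powers of the Frobenius $\pi$ of $\phi$. We replace them by twisted
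polynomials in $\pi$ of degree at most $b$. Each $k$-dimensional subspace
$D\subseteq\F_{q^m}$ then gives a $k\times k$ matrix over $\F_{q^n}\{\pi\}$.
If all these matrices are nonsingular, the code is MRD for every $d>kb$
(Theorem~\ref{thm:codes}). The task is therefore to achieve nonsingularity
with $b$ independent of $m$.

This is done in the second part (Sections~\ref{s:count}--\ref{s:mrd}). A
singular matrix over $\F_{q^n}\{\pi\}$ yields a family of ordinary matrices of
large corank. Their determinants vanish to high order, and for a suitable
monomial order their leading monomials are pairwise coprime
(Lemma~\ref{lem:minors}). This makes singularity rare enough to be avoided for
all $D$ at once (Proposition~\ref{prop:count}). Over small fields we also use
the freedom to give the characteristic of $\phi$ a large degree.

In relation to \cite{MP,GN,Gia}, the results are the following.
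\begin{enumerate}
\item For fixed $\delta$, the threshold for $N$ is linear in $m$, and hence
optimal up to a factor depending only on $\delta$. Only finitely many ratios
$N/m$ remain undecided.
\item Maximum $h$-scattered subspaces of $\F_{q^m}^{\,R}$ exist whenever
$(h+1)\mid Rm$ and $R$ exceeds a bound depending on $h$ alone
(Corollary~\ref{cor:scattered}).
\item For fixed $\delta$, the threshold for explicit constructions drops from
order $m^2$ to $O(m\log m)$ (Theorem~\ref{thm:explicit}).
\item The rank-BCH codes of \cite{MP} are equivalent to direct sums of
generalized Gabidulin codes (Proposition~\ref{prop:sum}). This answers the
question in \cite[Rem.~6.5]{MP}.
\end{enumerate}
We do not settle the conjecture in the remaining short lengths, and
Remark~\ref{rem:limit} shows that our construction cannot do so. We also make
no claim that the new codes are skew cyclic.

Several ingredients are borrowed. Letting twisted polynomials of small degree
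act on a large simple module is the principle behind \cite{Sheekey,MPsemi}.
Sums of iterates of an irreducible semilinear map, which is what our parity
checks are, were applied to the present problem in \cite{Gia}. Auxiliary fields
and the union bound over $D$ are used in \cite{GN}. The use of a division
algebra to round a rank comes from \cite{IQS}, and the conversion of corank
into multiplicity is familiar from \cite{GK}.

\section{The module $\phi_T=t+\tau^n$}\label{s:module}

Let $q$ be a prime power, let $\tau$ be the map $x\mapsto x^q$, and write
$[i]=q^i$. In Sections~\ref{s:module}--\ref{s:count} we fix integers
$2\leq k<m$ with $g=\gcd(m,k)\geq2$, and an integer $r\geq1$ coprime to $m$.
Put
\[
n=m/g,\qquad L=\F_{q^m},\qquad E=\F_{q^n},\qquad \pi=\tau^r,\qquad
\Lambda=E\{\pi\}\subseteq L\{\pi\}.
\]
Thus $\pi\zeta=\sigma(\zeta)\pi$ for $\zeta\in L$, where
$\sigma(\zeta)=\zeta^{[r]}$. Degrees of twisted polynomials are taken with
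respect to $\pi$. Since $\sigma^{-1}$ generates $\Gal(L/\F_q)$, Moore's
theorem in the form of \cite[Lem.~2]{KG} gives
\begin{equation}\label{eq:moore}
\det\bigl(\sigma^{-u}(\lambda_a)\bigr)_{0\leq u<k,\ 1\leq a\leq k}\neq0
\end{equation}
whenever $\lambda_1,\dots,\lambda_k\in L$ are linearly independent over
$\F_q$.

Let $\fp_0\in\F_q[T]$ be monic irreducible of degree $r$, with root $t$. The
Drinfeld module $\phi_T=t+\tau^n$ is supersingular,
$\Lambda\subseteq\End(\phi)$, and $\pi^n=\phi_{\fp_0}$; see
\cite[Lem.~2.2, 2.3]{MP}.

\begin{lem}\label{lem:simple}
Let $d\geq1$.
\begin{enumerate}
\item There is a simple left $\Lambda$-module $M$ with $\dim_EM=d$ on which
$\pi$ acts bijectively.
\item If $\fp\neq\fp_0$ is a prime of degree $d$ and $\fp_0\bmod\fp$ generates
$\F_q[T]/\fp$ over $\F_q$, then the torsion module $\phi[\fp]$ is such a
module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $c\neq0$ generate $\kappa=\F_{q^d}$ over $\F_q$, and let $P$ be its
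minimal polynomial. The element $P(\pi^n)$ is central in $\Lambda$, and
\[
\Lambda/(P(\pi^n))=\bigoplus_{i=0}^{n-1}(E\otimes_{\F_q}\kappa)\,\pi^i,
\qquad \pi^n=c,
\]
is a cyclic algebra of dimension $n^2$ over $\kappa$. It is central simple,
hence isomorphic to $\Mat_n(\kappa)$ by Wedderburn's theorem. Its simple
module $M$ has $\F_q$-dimension $nd$, and $\pi^n$ acts on $M$ as $c\neq0$.

(2) Take $c=\fp_0\bmod\fp$. Then $\phi[\fp]$ is a module over the above
algebra and has $\F_q$-dimension $nd$, so it is the simple module.
\end{proof}

Only the properties listed in (1) will be used. Recall that $\Lambda$ is left
and right Euclidean, so it has a skew field of fractions.

\begin{lem}\label{lem:matrix}
Let $H\in\Mat_k(\Lambda)$ have entries of degree at most $b$.
\begin{enumerate}
\item If $Hx=0$ has a nonzero solution $x\in\Lambda^k$, then it has one whose
entries have degree at most $(k-1)b$.
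\item If it has none, then $H$ acts injectively on $M^k$ for every simple left
$\Lambda$-module $M$ with $\dim_EM>kb$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Lambda_j$ for the set of elements of degree at most $j$.

(1) The matrix $H$ is singular over the skew field of fractions, so one of its
rows is a left linear combination of the others. The other rows define an
additive map $\Lambda_j^k\to\Lambda_{j+b}^{k-1}$. For $j=(k-1)b$ we have
$k(j+1)>(k-1)(j+b+1)$, so this map has a nonzero kernel.

(2) Now $H$ is invertible over the skew field, so $y\mapsto yH$ is injective
on row vectors. Consider the left module $Q=\Lambda^k/\Lambda^kH$. For every
$j$, the image of $\Lambda_{j+b}^k$ in $Q$ has $E$-dimension at most
$k(j+b+1)-k(j+1)=kb$. Hence $\dim_EQ\leq kb$. If $v\in M^k$ and $Hv=0$, then
$y\mapsto yv$ induces a homomorphism $Q\to M$. It cannot be surjective, so it
is zero, and $v=0$.
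\end{proof}

\section{The codes}\label{s:codes}

If $U$ is an $\F_q$-space of dimension $N$, a choice of bases identifies
$\F_{q^m}\otimes_{\F_q}U$ with $\Mat_{m\times N}(\F_q)$. The rank of an
element $f$ is the least dimension of an $\F_q$-subspace $D\subseteq\F_{q^m}$
with $f\in D\otimes U$. Let $\cD$ be the set of $k$-dimensional
$\F_q$-subspaces of $\F_{q^m}$ containing $1$. The usual estimate for Gaussian
binomial coefficients gives
\begin{equation}\label{eq:numberD}
\#\cD<4q^{(k-1)(m-k)}\leq q^{(k-1)m}.
\end{equation}

\begin{defn}
Let $b\geq1$. A \emph{check tuple} of degree at most $b$ is a tuple
$\omega=(\omega_\nu)_{0\leq\nu<k/g}$, where
\[
\omega_\nu=\sum_{i=0}^b\omega_{\nu,i}\pi^i\in L\{\pi\}.
\]
Let $D\subseteq L$ have $\F_q$-basis $\lambda_1,\dots,\lambda_k$. We call
$\omega$ \emph{regular at $D$} if the system
\begin{equation}\label{eq:system}
\sum_{a=1}^k\lambda_a\,\omega_\nu\,\pi^{g\nu}x_a=0,\qquad 0\leq\nu<k/g,
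\end{equation}
has no nonzero solution $x\in\Lambda^k$, and \emph{singular at $D$} otherwise.
\end{defn}

An $E$-basis $\theta_1,\dots,\theta_g$ of $L$ is also a basis of $L\{\pi\}$ as
a right $\Lambda$-module. Hence we can write
\begin{equation}\label{eq:H}
\lambda_a\omega_\nu\pi^{g\nu}=\sum_{h=1}^g\theta_h\,\pi^{g\nu}H_{(\nu,h),a},
\qquad H_{(\nu,h),a}\in\Lambda,\quad\deg H_{(\nu,h),a}\leq b.
\end{equation}
The matrix $H$ has size $k\times k$, and \eqref{eq:system} is equivalent to
$Hx=0$.

We will sometimes extend the constants. For $e$ coprime to $m$, the words
\emph{over $\F_{q^e}$} mean that $q$ is replaced by $q^e$ in the definitions
of $L,E,\pi,\sigma,\Lambda$ and $M$. The set $\cD$ is not changed. A basis of
$D\in\cD$ stays linearly independent over $\F_{q^e}$, and regularity at $D$
then means regularity at its $\F_{q^e}$-span.

\begin{thm}\label{thm:codes}
Let $\gcd(e,m)=1$, and let $\omega$ be a check tuple over $\F_{q^e}$, of
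degree at most $b$, which is regular at every $D\in\cD$. Let $d>kb$, let $M$
be as in Lemma~\textup{\ref{lem:simple}(1)} over $\F_{q^e}$, and let $C$ be
the kernel of
\[
\F_{q^m}\otimes_{\F_q}M\longrightarrow(L\otimes_EM)^{k/g},\qquad
\zeta\otimes v\longmapsto
\Bigl(\sum_{i=0}^b\zeta\omega_{\nu,i}\otimes\pi^{g\nu+i}v\Bigr)_\nu .
\]
\begin{enumerate}
\item $C$ is an $\F_{q^m}$-linear MRD code of length $ned$ and distance $k+1$.
\item Direct sums of such a code with Gabidulin codes give $\F_{q^m}$-linear
MRD codes of distance $k+1$ in every length $N\geq ne(kb+g)$ divisible by $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $N=ned=\dim_{\F_q}M$, and note that $N>m$. The map is
$\F_{q^m}$-linear and its target has $\F_q$-dimension $kN$, so
$\dim_{\F_q}C\geq N(m-k)$. Suppose $f\in C$ has rank at most $k$. After
multiplying $f$ by a nonzero scalar, we may write
$f=\sum_a\lambda_a\otimes v_a$, where $(\lambda_a)$ is a basis of some
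$D\in\cD$. By \eqref{eq:H}, the $\nu$-th component of the image of $f$ is
\[
\sum_{h=1}^g\theta_h\otimes\pi^{g\nu}(Hv)_{(\nu,h)} .
\]
Since $\pi$ is bijective on $M$, we get $Hv=0$, and $v=0$ by
Lemma~\ref{lem:matrix}(2). Thus $\dR(C)\geq k+1$. The Singleton bound forces
equality in both estimates.

(2) Choose $kb<d\leq kb+g$ with $ed\equiv N/n\pmod g$. Then $N-ned$ is a
nonnegative multiple of $m$. Add $(N-ned)/m$ copies of the Gabidulin code of
length $m$ and distance $k+1$. The sum has distance $k+1$ and dimension
$N(m-k)$.
\end{proof}

\section{Counting the singular tuples}\label{s:count}

In this section we fix $b\geq1$ and a subspace $D\subseteq L$ with
$\F_q$-basis $\lambda_1,\dots,\lambda_k$.

\subsection{An infinite linear system}
Suppose $\omega$ is singular at $D$. By Lemma~\ref{lem:matrix}(1), the system
\eqref{eq:system} has a nonzero solution $x_a=\sum_j\pi^jx_{a,j}$, with
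$x_{a,j}\in E$ and $x_{a,j}=0$ outside $0\leq j\leq(k-1)b$. Write all
coefficients in \eqref{eq:system} to the right of the powers of $\pi$, take
the coefficient of $\pi^{J+g\nu}$, and apply the elements of
$\Gal(L/E)=\langle\sigma^n\rangle$. We obtain
\begin{equation}\label{eq:band}
\sum_{a=1}^k\sum_{i=0}^b\sigma^{-\xi}(\lambda_a\omega_{\nu,i})\,x_{a,J-i}=0
\end{equation}
for all $\nu$, all $J\in\Z$, and all $\xi\in\Z/m\Z$ with
$\xi\equiv J+g\nu\pmod n$. Applying $\sigma^{-s}$ to these equations shows
that every \emph{translate} $\bigl(\sigma^{-s}(x_{a,j-s})\bigr)_{a,j}$,
$s\in\Z$, is again a solution of \eqref{eq:band}.

\subsection{Square subsystems}\label{ss:square}
Let $w\geq1$. For $1\leq j\leq w$, suppose we are given an integer
$\varepsilon_j\geq0$ and a class $s_j\in\Z/m\Z$ with
$s_j\equiv j+\varepsilon_j\pmod n$. A \emph{row} is a pair $(j,u)$ with
$1\leq j\leq w$ and $0\leq u<k$. To it we attach
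\[
\nu=\lfloor u/g\rfloor,\qquad \xi=s_j+u,\qquad o=\varepsilon_j+u-g\nu .
\]
We call $(\nu,\xi)$ the \emph{label} and $o$ the \emph{offset} of the row.
Since $\xi\equiv j+o+g\nu\pmod n$, the row determines one of the equations
\eqref{eq:band}, the one with $J=j+o$. We use two choices of the data.

\smallskip
\emph{Choice} (I). Assume $w+g-1\leq n$, and put $\varepsilon_j=0$,
$s_j=(n+1)j$. The offsets are at most $g-1$, and distinct rows have distinct
labels. Indeed, suppose $(j,u)$ and $(j',u')$ have the same label. Then
$|u-u'|<g$ and $j+u\equiv j'+u'\pmod n$, so $j+u=j'+u'$. It follows that
$nj\equiv nj'\pmod m$, so $g$ divides $j-j'=u'-u$, and the rows coincide.

\smallskip
\emph{Choice} (II). Assume $n\mid w$. Put $\gamma=\gcd(g,n)$, and define
$0\leq\varepsilon_j<\gamma$ by $\gamma\mid j+\varepsilon_j$. The map
$j\mapsto j+\varepsilon_j$ on $\Z/n\Z$ and the reduction map
$g\Z/m\Z\to\Z/n\Z$ both have image $\gamma\Z/n\Z$ and fibers of size $\gamma$.
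Hence we can choose a bijection
\[
\Z/n\Z\longrightarrow g\Z/m\Z,\qquad j\longmapsto s_j,
\]
with $s_j\equiv j+\varepsilon_j\pmod n$. The offsets are at most $2g-2$. Since
$\xi\equiv u\pmod g$, two rows $(j,u)$ and $(j',u')$ have the same label
exactly when $u=u'$ and $j\equiv j'\pmod n$.

\smallskip
In both cases the offset is a function $o(\nu,\xi)$ of the label. Every label
that occurs belongs to exactly $z$ rows, where $z=1$ in (I) and $z=w/n$ in
(II).

For each label that occurs, introduce variables $X_{\nu,\xi,i}$,
$0\leq i\leq b$, and put $X_{\nu,\xi,i}=0$ for other $i$. A check tuple
determines the point $X_{\nu,\xi,i}=\sigma^{-\xi}(\omega_{\nu,i})$ and is
determined by it, so we identify the two. For $l\geq0$, let $T_l$ be the
$kw\times kw$ matrix whose entry in row $(j,u)$ and column $(j',a)$ is
\[
\sigma^{-\xi}(\lambda_a)\,X_{\nu,\,\xi,\,o+l+j-j'},\qquad
1\leq j'\leq w,\quad1\leq a\leq k .
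\]

Give $X_{\nu,\xi,i}$ the weight $(i-o(\nu,\xi))^2$. Order the monomials first
by total degree. In equal degree, declare the monomial of \emph{smaller} total
weight to be the larger one, and break ties lexicographically. This is a
monomial order on $L[X]$.

\begin{lem}\label{lem:minors}
For either choice of the data:
\begin{enumerate}
\item If $\omega$ is singular at $D$, then $T_l(\omega)$ has corank at least
$w-(k-1)b$.
\item If $o+l\leq b$ for all offsets $o$, then $\det T_l$ is nonzero, with
leading monomial
\[
P_l=\prod_{(\nu,\xi)}X_{\nu,\,\xi,\,o(\nu,\xi)+l}^{\,z}.
\]
In particular, distinct $P_l$ have no variable in common.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a solution $(x_{a,j})$ of \eqref{eq:band} is supported in
$1-l\leq j\leq w-l$, then the vector $(x_{a,j'-l})_{j',a}$ lies in the kernel
of $T_l(\omega)$. At least $w-(k-1)b$ translates of the solution found above
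are supported there. Their supports begin at different indices, so they are
linearly independent.

(2) A term in the expansion of $\det T_l$ assigns a column $(j',a)$ to each
row $(j,u)$. Every value in $\{1,\dots,w\}$ occurs $k$ times as $j$ and $k$
times as $j'$, so $\sum(j-j')=0$. The term, if nonzero, has degree $kw$ and
weight
\[
\sum(l+j-j')^2=kwl^2+\sum(j-j')^2 .
\]
The weight is least exactly when $j'=j$ for all rows. These terms add up to
\[
P_l\cdot\prod_{j=1}^w\det\bigl(\sigma^{-s_j-u}(\lambda_a)\bigr)_{u,a},
\]
and the product of determinants is nonzero by \eqref{eq:moore}.
\end{proof}

\subsection{The count}
Let $Z$ be a finite set of points with coordinates in $L$. Call a monomial
\emph{standard} if it is not divisible by the leading monomial of any nonzero
polynomial vanishing on $Z$. By the division algorithm, the standard monomials
span the space of functions $Z\to L$, so there are at least $\#Z$ of them.
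This is the footprint bound; cf.\ \cite{GH}.

\begin{prop}\label{prop:count}
Let $\eta$ be the proportion of check tuples of degree at most $b$ which are
singular at $D$.
\begin{enumerate}
\item If $b\geq g-1$, and $w$ is an integer with $w\geq2(k-1)b$ and
$r(w+g-1)\leq n$, then
\[
\eta\leq\bigl(6k/q^r\bigr)^{(w-(k-1)b)(b-g+2)} .
\]
\item If $b\geq2g-2$, then
\[
\eta\leq\bigl(3k^2b/q\bigr)^{n(b-2g+3)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), use Choice (I) and put
\[
\mu=w-(k-1)b,\qquad B=b-g+2,\qquad \rho_0=r.
\]
For (2), use Choice (II) with $w=nkb$, so that $z=kb$, and put
\[
\mu=n,\qquad B=b-2g+3,\qquad\rho_0=1.
\]
In both cases Lemma~\ref{lem:minors}(2) applies for $0\leq l<B$, and
\begin{equation}\label{eq:mu}
z(\mu-1)<w-(k-1)b .
\end{equation}
Let $Z$ be the set of singular tuples. We exhibit two families of polynomials
vanishing on $Z$.

The first comes from the Frobenius. For a label $(\nu,\xi)$, let
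$\rho=\rho(\nu,\xi)$ be the least positive integer with
$\rho\equiv r(\xi-\xi')\pmod m$ for some label $(\nu,\xi')$. Then
\[
X_{\nu,\xi,i}^{q^\rho}-X_{\nu,\xi',i}
\]
vanishes at every check tuple. Hence all standard monomials lie in the set
$\mathcal B$ of monomials in which each $X_{\nu,\xi,i}$ has exponent less than
$q^{\rho(\nu,\xi)}$. For fixed $\nu$, the numbers $\rho(\nu,\xi)$ are the gaps
between the distinct residues $-r\xi$ around the cycle $\Z/m\Z$, so their sum
is $m$. Therefore $\#\mathcal B=q^{m(b+1)k/g}$, which is the number of all
check tuples. By the footprint bound, $\eta$ is at most the probability that a
uniformly random element of $\mathcal B$ is standard.

We claim that $\rho\geq\rho_0$. Only case (1) needs an argument. There
$\xi-\xi'\equiv h\pmod n$ for an integer $h$ with $|h|\leq w+g-2$, and
$\rho\equiv rh\pmod n$. If $h=0$, then $\rho\geq n\geq r$. Otherwise
$r\leq|rh|\leq n-r$, and again $\rho\geq r$.

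The second family comes from the determinants. Let $\omega\in Z$. By
Lemma~\ref{lem:minors}(1), after a constant change of basis at least
$w-(k-1)b$ columns of $T_l$ vanish at $\omega$. So all Hasse derivatives of
$\det T_l$ of order less than $w-(k-1)b$ vanish on $Z$. Let $S$ be a set of at
most $\mu-1$ variables of $P_l$, and take the Hasse derivative of order $z$ in
each variable of $S$. By \eqref{eq:mu}, the result vanishes on $Z$. Its
leading monomial is
\[
P_l\Big/\prod_{X\in S}X^z
\]
in every characteristic, since the binomial coefficients arising from $P_l$
are $\binom zz=1$. Consequently, in a standard monomial at least $\mu$ of the
$kw/z$ variables of $P_l$ have exponent less than $z$.

The exponents of a random element of $\mathcal B$ are independent, and each is
less than $z$ with probability at most $z/q^{\rho_0}$. Since
$P_0,\dots,P_{B-1}$ involve disjoint sets of variables,
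\[
\eta\leq\left(\binom{kw/z}{\mu}\Bigl(\frac z{q^{\rho_0}}\Bigr)^{\mu}\right)^{B}
\leq\Bigl(\frac{3kw}{\mu\,q^{\rho_0}}\Bigr)^{\mu B}.
\]
Finally, $w/\mu\leq2$ in case (1), and $w/\mu=kb$ in case (2).
\end{proof}

\section{MRD codes with prescribed parameters}\label{s:mrd}

\begin{thm}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $q$ be
a prime power, let $2\leq\delta\leq m$, put $k=\min(\delta-1,m-\delta+1)$, and
suppose $m\mid N(\delta-1)$. Then $\Mat_{m\times N}(\F_q)$ contains an
$\F_{q^m}$-linear MRD code of distance $\delta$ in each of the following
cases:
\begin{enumerate}
\item $m\geq64k^9$ and $N\geq mk^2$.
\item $N\geq m\,(k^2+c_0k^{3/2}\log k)$.
\end{enumerate}
\end{thm}

\begin{proof}
The dual of an $\F_{q^m}$-linear MRD code of length $N\geq m$ and distance
$k+1$ is an $\F_{q^m}$-linear MRD code of distance $m-k+1$; see
\cite{Delsarte} and \cite[\S2]{GN}. So we may assume $\delta=k+1$. With
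$g=\gcd(m,k)$ and $n=m/g$, the hypothesis $m\mid Nk$ says that $n\mid N$. If
$g=1$, take a direct sum of Gabidulin codes. Assume from now on that
$2\leq g\leq k$.

(1) Put $x=m^{1/3}\geq4k^3$. The interval $(x,2x]$ contains at least three
primes, because $2x\geq17$ \cite{Ram}. Their product exceeds $m$, so one of
them, $r$, does not divide $m$. Note that
\[
r>4k^3,\qquad \frac nr\geq\frac{x^2}{2k}\geq8k^5 .
\]
Put $b=kg-1$ and $w=\lfloor n/r\rfloor-g+1$. The hypotheses of
Proposition~\ref{prop:count}(1) hold, with
\[
B=b-g+2=(k-1)g+1\leq k^2,\qquad \mu=w-(k-1)b\geq\frac nr-k^3 .
\]
As $6k\leq q^{2k}$, we get $\eta\leq q^{-(r-2k)\mu B}$. Moreover,
\[
(r-2k)\mu\geq n\Bigl(1-\frac1{2k^2}\Bigr)\Bigl(1-\frac1{8k^2}\Bigr)
\geq n\Bigl(1-\frac1B\Bigr).
\]
Hence $\eta\leq q^{-n(B-1)}=q^{-(k-1)m}$ for every $D\in\cD$. By
\eqref{eq:numberD}, some check tuple is regular at all of them.
Theorem~\ref{thm:codes}(1), with $e=1$, now gives every length $nd$ with
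$d>k(kg-1)$. This includes every multiple of $n$ that is at least $mk^2$.

(2) By (1), we may assume $m<64k^9$. Put $\ell=\log_2(6k^4)$. Fix an absolute
constant $c_1\geq2$ such that $c_1\sqrt k\geq2\ell$ for all $k\geq2$, and such
that $(x,2x]$ contains at least $18$ primes for all $x\geq c_1$. For
$x=c_1\sqrt k$ the product of these primes exceeds $2^{18}k^9>m$. So there is
a prime $e\nmid m$ with
\[
2\ell\leq c_1\sqrt k<e\leq2c_1\sqrt k .
\]
Put
\[
B=\Bigl\lceil\frac{kg}{e-\ell}\Bigr\rceil\leq k^2,\qquad b=B+2g-3\leq2k^2 ,
\]
so that $3k^2b\leq2^\ell\leq q^\ell$. Apply Proposition~\ref{prop:count}(2)
over $\F_{q^e}$, with $r=1$. For every $D\in\cD$ it gives
\[
\eta\leq q^{-(e-\ell)nB}\leq q^{-km}.
\]
By \eqref{eq:numberD}, some check tuple over $\F_{q^e}$ is regular at every
$D\in\cD$. Theorem~\ref{thm:codes}(2) gives all admissible lengths
$N\geq ne(kb+g)$. Since $eB\leq e+kg(1+2\ell/e)$, we have
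\[
ne(kb+g)\leq nk(eB+2ge)\leq m\Bigl(k^2+\frac{2k^2\ell}e+3ke\Bigr).
\]
The last two terms in the parentheses are $O(k^{3/2}\log k)$, with an absolute
implied constant.
\end{proof}

Let $1\leq h\leq m-2$ and $R>h$. An $\F_q$-subspace of $\F_{q^m}^{\,R}$ is
\emph{$h$-scattered} if it spans $\F_{q^m}^{\,R}$ and meets each
$h$-dimensional $\F_{q^m}$-subspace in $\F_q$-dimension at most $h$. Its
dimension is then at most $Rm/(h+1)$, and it is called \emph{maximum} in the
case of equality \cite{CMPZ21}.

\begin{cor}\label{cor:scattered}
Suppose $(h+1)\mid Rm$ and
\[
R\geq(h+1)^3+c_0(h+1)^{5/2}\log(h+1).
\]
Then $\F_{q^m}^{\,R}$ contains a maximum $h$-scattered subspace, for every
$q$. If $m\geq64(h+1)^9$, then $R\geq(h+1)^3$ is enough.
\end{cor}

\begin{proof}
Such a subspace exists if and only if there is an $\F_{q^m}$-linear MRD code
of length $Rm/(h+1)$ and distance $m-h$; see \cite{ZZ} or \cite[\S2]{GN}.
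Apply Theorem~\ref{thm:main}, in which $k\leq h+1$.
\end{proof}

We now write down a regular check tuple, at the cost of a larger length. Let
$k,m,g,n$ be as in Section~\ref{s:module}, let $\gamma=\gcd(g,n)$, and let $e$
be coprime to $m$. We work over $\F_{q^e}$ with $r=1$. Choose $y$ of degree
$e$ and $\beta$ of degree $g$ over $\F_q$, and a basis
$\alpha_0,\dots,\alpha_{\gamma-1}$ of $\F_{q^m}$ over $\F_{q^{m/\gamma}}$. For
$u\in\Z/g\Z$ put
\[
p_u(Y)=\prod_{v\in\Z/g\Z,\ v\neq u}\bigl(Y-\sigma^v(\beta)\bigr),
\]
and define a check tuple of degree at most $b=g+\gamma-2$ by
\begin{equation}\label{eq:explicit}
\omega_\nu\pi^{g\nu}=\Bigl(\sum_{u=g\nu}^{g\nu+g-1}p_u(y)\,\pi^u\Bigr)
\Bigl(\sum_{h=0}^{\gamma-1}\alpha_h\pi^h\Bigr).
\end{equation}
The interpolation in the first factor follows \cite[Thm.~1.5]{Gia}, where the
role of $y$ is played by $\pi^n$. Using a constant instead keeps $b$ bounded
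independently of $m$.

\begin{thm}\label{thm:explicit}
If $e>k(g-1)$, then the tuple \eqref{eq:explicit} is regular at every
$D\in\cD$. Consequently, it gives explicit $\F_{q^m}$-linear MRD codes of
distances $k+1$ and $m-k+1$ in every admissible length $N\geq2emk$. One can
take $e=O(kg+\log m)$.
\end{thm}

\begin{proof}
Fix $D\in\cD$ with basis $\lambda_1,\dots,\lambda_k\in\F_{q^m}$, and use
Choice (II) with $w$ a large multiple of $n$. Since $\sigma$ fixes $y$,
\[
\sigma^{-\xi}(\omega_{\nu,i})=\sum p_{u'-\xi}(y)\,\sigma^{u'-\xi}(\alpha_h),
\]
the sum being over $g\nu\leq u'<g\nu+g$ and $0\leq h<\gamma$ with
$u'+h=g\nu+i$. Replacing $y$ by $Y$ in these expressions, we obtain a matrix
$T(Y)$ over $\F_{q^m}[Y]$ with $T(y)=T_0(\omega)$ and
$\deg\det T(Y)\leq kw(g-1)$.

We claim that $T(\beta)$ is invertible. In row $(j,u)$ we have
$\xi\equiv u\pmod g$, so only $u'=u$ contributes at $Y=\beta$. Up to the
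factor $p_0(\beta)\neq0$, this row is the equation
\[
\sum_{a=1}^k\sigma^{-s_j-u}(\lambda_a)\,x'_{a,j}=0,\qquad\text{where}\quad
x'_{a,j}=\sum_{h=0}^{\gamma-1}\sigma^{-s_j}(\alpha_h)\,x_{a,j+\varepsilon_j-h}.
\]
By \eqref{eq:moore}, a vector $x$ in the kernel has all $x'_{a,j}=0$. As $j$
runs over the $\gamma$ indices with a given value of $j+\varepsilon_j$, the
class $s_j$ runs over a coset of $(m/\gamma)\Z/m\Z$. The corresponding
$\gamma\times\gamma$ matrix $(\sigma^{-s_j}(\alpha_h))$ is invertible by the
choice of the $\alpha_h$. Hence $x=0$, which proves the claim.

Thus $\det T(Y)\neq0$. If $\omega$ were singular at $D$, then
Lemma~\ref{lem:minors}(1) would make $y$ a root of $\det T(Y)$ of multiplicity
at least $w-(k-1)b$. Since $y$ has degree $e$ over $\F_{q^m}$, this would give
\[
e\,\bigl(w-(k-1)b\bigr)\leq kw(g-1),
\]
which fails for large $w$.

The statement on codes follows from Theorem~\ref{thm:codes}(2) and duality,
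because $kb+g\leq2kg$. By Chebyshev's estimates, there is an absolute constant
$c_2$ such that the product of the primes in $(x,c_2x]$ exceeds $2^x$ for all
$x\geq1$. For $x=kg+\log_2m$, one of these primes can serve as $e$.
\end{proof}

\section{Comparison with \cite{MP} and \cite{GN}}\label{s:comparison}

For the next proposition only, we adopt the setting of \cite{MP}. There
$m\mid n$, $\gcd(n,r)=1$, $L=\F_{q^m}$, and $M=\phi[\fp]$ for an arbitrary
prime $\fp\neq\fp_0$ of degree $d$. The module $M$ is free of rank one over
the commutative ring $S=(\F_q[T]/\fp)[\pi|_M]$. Given a generator $\alpha$,
the rank-BCH code of designed distance $\delta$ is
\[
C=\Bigl\{\sum_j\zeta_j\otimes f_j\in L\otimes_{\F_q}S:\
\sum_j\zeta_jf_j(\pi^i\alpha)=0\ \text{ for }0\leq i\leq\delta-2\Bigr\},
\]
with the rank defined as in Section~\ref{s:codes}; see \cite[\S5]{MP}.

\begin{prop}\label{prop:sum}
In a suitable $\F_q$-basis of $S$, the code $C$ is the direct sum of $nd/m$
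copies of the generalized Gabidulin code of length $m$, distance $\delta$ and
Frobenius parameter $r$.
\end{prop}

\begin{proof}
Let $\theta_1,\dots,\theta_m$ be an $\F_q$-basis of $L$, and let
$v_1,\dots,v_{nd/m}$ be an $L$-basis of $M$. The elements $f_{a,j}\in S$
defined by $f_{a,j}(\alpha)=\theta_av_j$ form an $\F_q$-basis of $S$. As $S$
is commutative, $\sum\zeta_{a,j}\otimes f_{a,j}$ lies in $C$ if and only if
\[
\sum_j\Bigl(\sum_{a=1}^m\zeta_{a,j}\,\theta_a^{[ri]}\Bigr)\pi^i(v_j)=0,
\qquad0\leq i\leq\delta-2 .
\]
The map $\pi^i$ is a semilinear bijection of $M$, so $(\pi^i(v_j))_j$ is again
an $L$-basis. The conditions therefore say that
$\sum_a\zeta_{a,j}\theta_a^{[ri]}=0$ for all $i$ and $j$. For each $j$, these
are the parity checks of the generalized Gabidulin code of \cite{KG}.
\end{proof}

We return to the notation $n=m/g$. For large $k$, the ratio of the threshold
\eqref{eq:GN} to that of Theorem~\ref{thm:main} is about $(m-k)/(gk)$. Thus
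\eqref{eq:GN} remains the better bound when $m$ is below roughly $(g+1)k$,
while for fixed $k$ the gain is unbounded as $m$ grows. For example, let $k=3$
and $m=3n$, with $n\geq2$ coprime to $21$. Theorems~\ref{thm:explicit} and
\ref{thm:codes}(1), with $e=7$ and $d=7,8$, give the lengths $49n$ and $56n$.
Adding Gabidulin codes, we obtain explicit codes of distance $4$ in every
admissible length $N\geq18m$, whereas \eqref{eq:GN} requires
$N\geq m(2m-7)/3$.

\begin{rem}\label{rem:limit}
Theorem~\ref{thm:codes} cannot reach all admissible lengths. Suppose $n\geq k$
and $b<g-1$, and take $D\in\cD$ inside $\F_{q^n}$. The conditions
\[
\sum_{a=1}^k\lambda_a\sigma^{g\nu+i}(x_a)=0,\qquad
0\leq\nu<k/g,\quad0\leq i\leq b,
\]
are fewer than $k$ additive equations on $E^k$ with values in $E$. They have a
nonzero solution, and it solves \eqref{eq:system} for every $\omega$. So for
$n\geq k$ the theorem needs $b\geq g-1$, and it only produces lengths
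$N>nk(g-1)\geq mk/2$. We do not know whether the order $mk^2$ in
Theorem~\ref{thm:main} can be lowered to $mk$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGGMN} D.~Bartoli, F.~Ghiandoni, A.~Giannoni, G.~Marino, and A.~Neri,
\emph{Maximum $2$-scattered subspaces of $V(r,q^6)$ for every $r\geq3$},
arXiv:2610.08237.

\bibitem{BGMP} D.~Bartoli, M.~Giulietti, G.~Marino, and O.~Polverino,
\emph{Maximum scattered linear sets and complete caps in Galois spaces},
Combinatorica \textbf{38} (2018).

\bibitem{CMPZ17} B.~Csajb\'ok, G.~Marino, O.~Polverino, and F.~Zullo,
\emph{Maximum scattered linear sets and MRD-codes},
J. Algebraic Combin. \textbf{46} (2017).

\bibitem{CMPZ21} B.~Csajb\'ok, G.~Marino, O.~Polverino, and F.~Zullo,
\emph{Generalising the scattered property of subspaces},
Combinatorica \textbf{41} (2021).

\bibitem{Delsarte} P.~Delsarte,
\emph{Bilinear forms over a finite field, with applications to coding theory},
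J. Combin. Theory Ser. A \textbf{25} (1978).

\bibitem{Gabidulin} E.~M. Gabidulin,
\emph{Theory of codes with maximum rank distance},
Problems Inform. Transmission \textbf{21} (1985).

\bibitem{GH} O.~Geil and T.~H{\o}holdt,
\emph{Footprints or generalized Bezout's theorem},
IEEE Trans. Inform. Theory \textbf{46} (2000).

\bibitem{Gia} A.~Giannoni,
\emph{New scattered pentanomials, quadrinomials, trinomials and maximum
$h$-scattered subspaces}, arXiv:2612.41396.

\bibitem{GN} A.~Giannoni and A.~Neri,
\emph{A probabilistic construction of maximum $h$-scattered subspaces},
arXiv:2610.32737.

\bibitem{GK} V.~Guruswami and S.~Kopparty,
\emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016).

\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam,
\emph{Non-commutative Edmonds' problem and matrix semi-invariants},
Comput. Complexity \textbf{26} (2017).

\bibitem{KG} A.~Kshevetskiy and E.~Gabidulin,
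\emph{The new construction of rank codes},
Proc. IEEE Int. Symp. Inform. Theory, 2005.

\bibitem{MPsemi} G.~Micheli and M.~Papikian,
\emph{Semifields and rank-metric codes from Drinfeld modules},
arXiv:2601.03653.

\bibitem{MP} G.~Micheli and M.~Papikian,
\emph{Skew cyclic codes through Drinfeld modules}, arXiv:2609.32906.

\bibitem{NZ} A.~Neri and F.~Zullo,
\emph{Rank-metric codes over arbitrary fields: Bounds and constructions},
arXiv:2601.15464.

\bibitem{Ram} S.~Ramanujan,
\emph{A proof of Bertrand's postulate},
J. Indian Math. Soc. \textbf{11} (1919).

\bibitem{Sheekey} J.~Sheekey,
\emph{New semifields and new MRD codes from skew polynomial rings},
J. Lond. Math. Soc. \textbf{101} (2020).

\bibitem{ZZ} G.~Zini and F.~Zullo,
\emph{Scattered subspaces and related codes},
Des. Codes Cryptogr. \textbf{89} (2021).

\end{thebibliography}

\end{document}
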